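\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\tr}{\vartriangleleft}
\newcommand{\op}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}

\title{Closed flows on all Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton, Ch\^atel, and Pons showed that the closed flows of a forest count the
elements of an initial interval of the Tamari lattice. We extend this to every
interval, with a bijection that turns lower covers into leaks. We then determine
all the lattice quotients of the weak order whose intervals are counted by flows
in this way. They include the Cambrian lattices of type $A$, the permutree
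lattices, and the Baxter lattice. As an application, the number of lower covers
has an ultra log-concave distribution on every Tamari interval, and more
generally on every permutree interval.

\smallskip

Chapoton, Ch\^atel et Pons ont montr\'e que les flots ferm\'es d'une for\^et
comptent les \'el\'ements d'un intervalle initial du treillis de Tamari. Nous
\'etendons ce r\'esultat \`a tous les intervalles, puis nous d\'eterminons les
treillis quotients de l'ordre faible pour lesquels il reste vrai. Nous en
d\'eduisons une propri\'et\'e d'ultra log-concavit\'e pour les intervalles de
Tamari et des treillis de permutarbres.
\end{abstract}

\maketitle

\section{Introduction}

Flows on rooted trees were introduced by Chapoton \cite{Flows} to describe some
series of the Pre-Lie operad. Chapoton, Ch\^atel, and Pons
\cite[Theorem 4.1]{CCP} related them to the Tamari lattice. They proved
bijectively that, for a binary tree $T$ with final forest $F$,
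\begin{equation}
\label{eq:old}
\#\{\text{binary trees } T' \leq T\} = \#\{\text{closed flows of } F\}.
\end{equation}

Closed flows have since been connected to planar maps by Fang \cite{Fang} and
used in the study of Lie idempotents \cite{FMNT}. Framing lattices \cite{vBC}
give many other lattices whose elements are counted by integer flows. To our
knowledge, \eqref{eq:old} itself has remained a statement about the intervals
that start at the minimum, see the survey \cite[Section 3.4]{HDR}. In this paper
we remove that restriction. For binary search trees $S \leq T$, call a pair of
nodes $(a,c)$ \emph{reversed} if $a$ is in the left subtree of $c$ in $S$ and
$c$ is in the right subtree of $a$ in $T$. We obtain
\begin{equation}
\label{eq:new}
\#[S,T] = \#\{(A,B) : \text{some set of reversed pairs is a bijection } A \to B\}.
\end{equation}
Here $A$ is the set of leaks of a flow and $B$ is its set of sources. The
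$m$-Tamari and $\nu$-Tamari lattices are Tamari intervals \cite{PRV}, so all
their intervals are covered as well.

The natural setting for \eqref{eq:new} is an arbitrary lattice quotient of the
weak order. In Section \ref{sec:networks}, we attach to each interval of such a
quotient a network made of Reading's arcs \cite{Arcs}. It follows from
\cite{Arcs,RST} that the elements of the interval correspond to the
\emph{noncrossing} diagrams of these arcs. A flow is a superposition of arcs
that may cross, so the question is whether crossings can be undone without
leaving the network.

Section \ref{sec:flows} answers it. Our main result, Theorem \ref{thm:main},
gives a necessary and sufficient condition on the quotient for all its intervals
to be counted by flows. Both \eqref{eq:old} and \eqref{eq:new} follow from it.

In Section \ref{sec:leaks}, we use flows to prove that the number of leaks has
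an ultra log-concave distribution on each interval of a permutree lattice. The
closest earlier result is that of Alexandersson and Jal \cite{AJ}. They encode
the lattice paths in a skew shape by the bases of a transversal matroid and
deduce ultra log-concavity from the theory of Lorentzian polynomials. We follow
the same strategy.

\section{Networks}
\label{sec:networks}

\subsection{Quotients of the weak order}
\label{sub:quotients}

We write $[n]=\{1,\dots,n\}$ and $\op{a}{c}=\{a+1,\dots,c-1\}$. For a statement
$E$, the number $[E]$ is $1$ if $E$ holds and $0$ otherwise. Permutations of
$[n]$ are seen as words. An inversion is a pair $a<c$ with $c$ to the left of
$a$, and the weak order is the inclusion of inversion sets. A cover relation
replaces a factor $ac$ by $ca$, with $a<c$.

An \emph{arc} is a triple $(a,c,R)$ with $a<c$ and $R \subseteq \op{a}{c}$. We
call $a$ its \emph{leak} and $c$ its \emph{source}. Its two \emph{sides} are $R$
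and $\op{a}{c}\setminus R$. The arc of a cover relation is obtained by taking
for $R$ the letters of $\op{a}{c}$ placed to the right of the factor $ca$. The
\emph{subarcs} of $(a,c,R)$ are the arcs $(a',c',R\cap\op{a'}{c'})$ with
$a\leq a'<c'\leq c$.

Let $\Theta$ be a lattice congruence of the weak order. It \emph{contracts} a
cover relation if both ends lie in the same class. We need two results of
Reading.
\begin{itemize}
\item Whether a cover relation is contracted depends only on its arc. This
identifies congruences with the sets of uncontracted arcs, which are exactly the
sets closed under taking subarcs \cite[Section 4]{Arcs}.
\item Classes are intervals. If $w$ is the minimum of its class $C$, then the
quotient map is a bijection from the lower covers of $w$ to those of $C$
\cite[Section 2]{Cong}.
\end{itemize}
A contracted arc is \emph{minimal} if none of its proper subarcs is contracted.

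\begin{Definition}
A congruence is \emph{short} if each of its minimal contracted arcs has at most
one letter on each side.
\end{Definition}

The sylvester congruence contracts the arcs with $R\neq\emptyset$, and its
quotient is the Tamari lattice. More generally, fix $V^-,V^+\subseteq[n]$. The
\emph{permutree congruence} \cite{PP} leaves $(a,c,R)$ uncontracted when
\begin{equation}
\label{eq:permutree}
R\cap V^-=\emptyset \quad\text{and}\quad V^+\cap\op{a}{c}\subseteq R.
\end{equation}
It gives a Cambrian lattice when $V^-$ and $V^+$ partition $[n]$. Its minimal
contracted arcs have $c=a+2$, so it is short. The Baxter congruence \cite{LR}
contracts the arcs with two nonempty sides, and it is short too.

\subsection{Construction of the network}

Let $I$ be an interval of the quotient by $\Theta$. The union of its classes is
an interval $X=[u,v]$ of the weak order.

\begin{Definition}
The \emph{network} $N(I)$ is the set of uncontracted arcs of the cover relations
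of $X$.
\end{Definition}

The network can be read on a poset. Let $g(x)$ and $h(x)$ be the positions of
the letter $x$ in $u$ and in $v$. We write
\[
x\tr y \ \text{ if } g(x)<g(y),\ h(x)<h(y), \qquad
x\to y \ \text{ if } g(x)<g(y),\ h(x)>h(y).
\]
Then $X$ is the set of linear extensions of $\tr$ \cite{BW}. In the Tamari case,
$\tr$ is the interval-poset of $I$ \cite{CP}. For letters, the words
\emph{minimal}, \emph{below}, and \emph{upper set} refer to $\tr$.

Every inversion of $u$ is an inversion of $v$. Hence $x\to y$ means that $x$ and
$y$ are incomparable and $x<y$. For the same reason, if $x<y$, then $x\tr y$ is
equivalent to $h(x)<h(y)$, and $y\tr x$ is equivalent to $g(y)<g(x)$. It follows
that
\begin{equation}
\label{eq:regular}
\text{if $x\tr z$ and the integer $y$ is strictly between $x$ and $z$, then
$x\tr y$ or $y\tr z$.}
\end{equation}

An \emph{inner descent} $d$ is a permutation $w\in X$ together with a factor
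$ca$ of $w$ such that $a\to c$. Since $w$ is a linear extension, it is enough to
ask that $g(a)<g(c)$. Inner descents are the cover relations of $X$. We write
$\rho(d)$ for the set of \emph{all} letters to the right of the factor. For
given $a<c$, the sets $\rho(d)\cup\{a,c\}$ are exactly the upper sets in which
$a$ and $c$ are both minimal. Indeed, given such a set, one lists its
complement, then $ca$, then the remaining letters.

\section{Flows}
\label{sec:flows}

\subsection{Definition}

Each arc is seen as a pipe that carries one unit of fluid from its source to its
leak. We open some pipes and record the rates, but not which pipes were used.

\begin{Definition}
\label{def:flow}
Take a set of arcs of $N(I)$ with distinct leaks and distinct sources. Let $A$
be its set of leaks, $B$ its set of sources, and $\lambda(b)$ the number of its
arcs $(a,c,R)$ with $b\in R$. The triples $(A,B,\lambda)$ obtained in this way
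are the \emph{closed flows} of $N(I)$.
\end{Definition}

A letter may be both a leak and a source. The number of arcs with $a<b<c$ is
\[
\nu(b)=\#\{a\in A: a<b\}-\#\{c\in B: c\leq b\},
\]
so the rates on the two sides of $b$ are $\lambda(b)$ and $\nu(b)-\lambda(b)$.
The comparison with the flows of \cite{CCP} is made in Proposition
\ref{prop:forest}.

Let $C\in I$ and let $w$ be the minimum of the class $C$. The inner descents of
$w$ are uncontracted and have distinct leaks and distinct sources. They define a
closed flow $\varphi(C)$. By Section \ref{sub:quotients}, its number of leaks is
the number of elements of $I$ covered by $C$.

\begin{Theorem}
\label{thm:main}
Let $\Theta$ be a lattice congruence of the weak order. If $\Theta$ is short,
then for every interval $I$ of the quotient, $\varphi$ is a bijection from $I$
to the closed flows of $N(I)$. If $\Theta$ is not short, then some interval has
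strictly fewer elements than closed flows.
\end{Theorem}

\subsection{From rates to permutations}

The inverse of $\varphi$ is a version of the Fran\c{c}on--Viennot insertion
\cite{FV}, in which letters are inserted in the order given by $u$.

A \emph{system} is a set $\D$ of inner descents, possibly of different
permutations of $X$, with distinct leaks and distinct sources. Its arcs may be
contracted or not. They define $A$, $B$, $\lambda$, and $\nu$ as above. The
inner descents of one permutation $w\in X$ form a system $\D(w)$. We attach two
more functions to a system:
\begin{itemize}
\item $\mu(b)$ is the number of $d\in\D$ with $g(a)<g(b)<g(c)$ and
$b\in\rho(d)$,
\item $\alpha(b)$ is the number of $d\in\D$ that \emph{visit} $b$, which means
that $a\to b\to c$ and that $b$ is a minimal element of $\rho(d)$.
\end{itemize}
Here $ca$ is the factor of $d$. The function $\alpha$ will be used in Section
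\ref{sec:leaks}.

\begin{Proposition}
\label{prop:shift}
For any system,
$\lambda(b)-\mu(b)=\#\{c\in B: c\tr b,\ c>b\}-\#\{a\in A: a\tr b,\ a>b\}$.
\end{Proposition}

\begin{proof}
It is enough to treat one inner descent $d$. If $b\notin\rho(d)$, all four terms
vanish. If $b\in\rho(d)$, then $b$ is below neither $a$ nor $c$. So for
$x\in\{a,c\}$ we have $x\tr b$, or $x\to b$, or $b\to x$, and in each case
$[x<b]=[g(x)<g(b)]-[x\tr b,\ x>b]$. Subtract the identity for $c$ from the
identity for $a$.
\end{proof}

We now describe the insertion. Fix $A,B\subseteq[n]$ with $|A|=|B|$. We build a
word in which some letters are marked, starting from the empty word. The
\emph{level} of a marked letter is the minimum of $h$ over this letter and the
letters to its right. Levels weakly increase from left to right. After step $t$,
let $m_t$ be the number of marked letters and $M_t(\theta)$ the number of those
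with level less than $\theta$. At step $t$, we put $k=u_t$ and choose an integer
$p$ with
\begin{equation}
\label{eq:range}
M_{t-1}(h(k))\leq p\leq m_{t-1}-[k\in B].
\end{equation}
We insert $k$ just before the $(p+1)$th marked letter, or at the end if
$p=m_{t-1}$. If $k\in B$, the letter following $k$ loses its mark. If $k\in A$,
then $k$ is marked. A \emph{run} is a sequence of $n$ such steps. Since
$m_t=m_{t-1}+[k\in A]-[k\in B]$, a run ends without marks.

Among the first $p$ marked letters, the levels larger than $h(k)$ drop to
$h(k)$. The other levels do not change. Therefore
\begin{equation}
\label{eq:update}
M_t(\theta)=
\begin{cases}
M_{t-1}(\theta) & \text{if } \theta\leq h(k),\\
\max\bigl(p,\ M_{t-1}(\theta)-[k\in B]\bigr)+[k\in A] & \text{if } \theta>h(k).
\end{cases}
\end{equation}

\begin{Proposition}
\label{prop:runs}
Runs are in bijection with the permutations $w\in X$ such that $\D(w)$ has leaks
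$A$ and sources $B$. After step $t$, the marked letters are the leaks of the
inner descents $ca$ of $w$ with $g(a)\leq t<g(c)$. The integer chosen at step
$t$ is $\mu(u_t)$.
\end{Proposition}

\begin{proof}
No letter inserted before $k$ is above $k$, and such a letter is below $k$
exactly when it has a smaller value of $h$. So the first inequality of
\eqref{eq:range} says that the new word is still a linear extension.

Given $w$, restrict it to $u_1,\dots,u_t$ and mark the letters whose left
neighbour in $w$ is one of $u_{t+1},\dots,u_n$. These are the leaks described in
the statement. If $k=u_t$ is followed by $x$ in this word, then $x$ was marked
at time $t-1$, and it loses its mark exactly when $k\in B$. If $k$ is last, then
$k\notin B$. So these marked words form a run, and $p$ counts the marked letters
to the left of $k$, which is $\mu(k)$.

Conversely, take a run. When a letter is inserted, its left neighbour, if any,
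has a smaller value of $g$. The left neighbour of an unmarked letter never
changes. So the inner descents of the final word are the factors $ca$ where $c$
removed the mark of $a$. Their leaks are $A$, their sources are $B$, and the run
is the one constructed above from the final word.
\end{proof}

The next statement undoes the crossings of a system inside $X$.

\begin{Proposition}
\label{prop:straight}
Let $\D$ be a system and $U\subseteq[n]$. There is exactly one $w\in X$ such
that $\D(w)$ and $\D$ have the same leaks, the same sources, the same values of
$\alpha$ on $U$, and the same values of $\lambda$ outside $U$.
\end{Proposition}

\begin{proof}
Say that $d\in\D$ is \emph{active} at time $t$ if $g(a)\leq t<g(c)$. There are
$m_t$ active descents. The level of an active descent is the minimum of $h(x)$
over the $x\in\rho(d)\cup\{a\}$ with $g(x)\leq t$. Let $M'_t(\theta)$ count the
active descents of level less than $\theta$. For the system $\D(w)$, this is the
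number $M_t(\theta)$ of the run of $w$.

Let $k=u_t$ and let $d$ be active at time $t-1$. Its level is less than $h(k)$
exactly when some letter of $\rho(d)\cup\{a\}$ is below $k$. In that case
$k\in\rho(d)$, and $d$ stays active with the same level. If instead the level is
larger than $h(k)$ and $k\in\rho(d)$, then $a\to k$ and $k$ is minimal in
$\rho(d)$. Also $k\to c$, because $g(k)<g(c)$ and $k$ is not below $c$. So $d$
visits $k$. Conversely, a descent that visits $k$ is of this second kind. Hence
\begin{equation}
\label{eq:mu}
\mu(k)=M'_{t-1}(h(k))+\alpha(k)\leq m_{t-1}-[k\in B].
\end{equation}
At time $t$, the $\mu(k)$ descents just counted have level at most $h(k)$. The
descent with leak $k$, if any, has level $h(k)$. A level can only change by
dropping to $h(k)$. So $M'_t(\theta)=M'_{t-1}(\theta)$ for $\theta\leq h(k)$,
and
\begin{equation}
\label{eq:compare}
M'_t(\theta)\geq\max\bigl(\mu(k),\ M'_{t-1}(\theta)-[k\in B]\bigr)+[k\in A]
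\qquad\text{for }\theta>h(k).
\end{equation}

By Propositions \ref{prop:shift} and \ref{prop:runs}, and by \eqref{eq:mu}
applied to $\D(w)$, a permutation $w$ is a solution if and only if it comes from
a run for $(A,B)$ that chooses
\[
p=\mu(k) \ \text{ for } k\notin U, \qquad
p=M_{t-1}(h(k))+\alpha(k) \ \text{ for } k\in U,
\]
where $\mu$ and $\alpha$ are those of $\D$. This proves uniqueness. For
existence, we show by induction that these choices are allowed and that
$M_t\leq M'_t$. If $M_{t-1}\leq M'_{t-1}$, then \eqref{eq:mu} gives in both
cases
\[
M_{t-1}(h(k))\leq p\leq\mu(k)\leq m_{t-1}-[k\in B].
\]
So \eqref{eq:range} holds, and comparing \eqref{eq:update} with
\eqref{eq:compare} gives $M_t\leq M'_t$.
\end{proof}

\subsection{Bijection between flows and elements of an interval}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\varphi$ is injective by Proposition \ref{prop:straight} with
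$U=\emptyset$.

Suppose that $\Theta$ is short. A closed flow $(A,B,\lambda)$ comes from a
system $\D$ with no contracted arc. By the same proposition, it also comes from
$\D(w)$ for some $w\in X$. We claim that no inner descent of $w$ is contracted.
As $X$ is a union of classes, $w$ is then the minimum of its class, and
$\varphi$ sends this class to the given flow.

Assume that the arc of $d\in\D(w)$ has a minimal contracted subarc $\gamma$. No
arc of $\D$ has $\gamma$ as a subarc. There are five cases.
\begin{enumerate}
\item $\gamma=(b,b+1,\emptyset)$. The number of arcs with $a\leq b<c$ depends
only on $(A,B)$. It is zero for $\D$ and positive for $\D(w)$.
\item $\gamma=(b-1,b+1,\{b\})$. Then $\D$ gives $\lambda(b)=0$ and $\D(w)$ gives
$\lambda(b)>0$.
\item $\gamma=(b-1,b+1,\emptyset)$. Then $\D$ gives $\lambda(b)=\nu(b)$ and
$\D(w)$ gives $\lambda(b)<\nu(b)$.
\item $\gamma=(b-1,b+2,\{b\})$. Each arc $(a,c,R)$ of $\D$ satisfies
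\[
[b\in R]\leq[b+1\in R]+[c=b+1].
\]
In $w$, we read $b+1$, then the factor of $d$, then $b$. So an arc of $\D(w)$
with $b+1\in R$ or $c=b+1$ has its factor to the left of $b$. It thus has $a<b$
and $b\in R$. All arcs of $\D(w)$ therefore satisfy the opposite inequality, and
it is strict for $d$. Summing over $\D$ gives
$\lambda(b)\leq\lambda(b+1)+[b+1\in B]$, and summing over $\D(w)$ gives its
negation.
\item $\gamma=(b-1,b+2,\{b+1\})$. Each arc of $\D$ satisfies
\[
[b+1\in R]\leq[b\in R]+[a=b].
\]
In $w$, we read $b$, then the factor of $d$, then $b+1$. So an arc of $\D(w)$
with $b\in R$ or $a=b$ has $c>b+1$ and $b+1\in R$. We conclude by summing as in
the previous case.
\end{enumerate}
Each case is a contradiction, which proves the claim.

Now suppose that $\Theta$ is not short. Let $\gamma=(i,l,R)$ be a minimal
contracted arc with two letters $j<k$ on the same side. Let $W_2$ be a word
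listing $R\setminus\{j,k\}$, and let $W_1$ list the letters outside
$R\cup\{i,j,k,l\}$. Consider the six permutations $W_1\,\sigma\,W_2$, where
$\sigma$ is a shuffle of $ji$ with $kl$ if $j,k\notin R$, and a shuffle of $ij$
with $lk$ if $j,k\in R$. They form an interval $Y=[y_0,y_1]$ of the weak order.
Its image $I$ in the quotient is an interval, because if the class of $w$ lies
between those of $y_0$ and $y_1$, it contains $(w\vee y_0)\wedge y_1$.

Two disjoint cover relations of $Y$ exchange $i$ and $l$, and both have arc
$\gamma$. So $|I|\leq 4$. The other cover relations give the subarcs of $\gamma$
with ends $(i,k)$, $(j,k)$, and $(j,l)$. These are uncontracted, so they belong
to $N(I)$. The empty set, each of these three arcs alone, and the first and
third together give five different closed flows.
\end{proof}

\subsection{Tamari intervals and forests}

In a Cambrian lattice, \eqref{eq:permutree} shows that $\lambda$ is determined
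by $(A,B)$. A closed flow is then just a pair of sets that can be matched by
arcs of the network. Equivalently, the disjoint unions
$A\sqcup([n]\setminus B)$ are the bases of a transversal matroid. In the Tamari
lattice, the network is very simple.

\begin{Theorem}
\label{thm:tamari}
The network of a Tamari interval $[S,T]$ consists of its reversed pairs, so
\eqref{eq:new} holds. Moreover, $(A,B)$ is a closed flow if and only if there
are bijections $\pi,\pi':A\to B$ such that each $a\in A$ is in the left subtree
of $\pi(a)$ in $S$, and $\pi'(a)$ is in the right subtree of $a$ in $T$.
\end{Theorem}

\begin{proof}
The arc $(a,c,\emptyset)$ is in the network if and only if no $b$ with
$a\leq b\leq c$ satisfies $a\tr b$ or $c\tr b$. (These pairs are the Tamari
inversions of Pons \cite{Pons}.) By the construction of interval-posets
\cite{CP}, for $b>a$ the relation $a\tr b$ means that $a$ is in the left subtree
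of $b$ in $T$. The smallest such $b$, if any, is the first label after $a$ and
its right subtree. So the condition on $a$ says that $c$ is in the right subtree
of $a$ in $T$. Symmetrically, the condition on $c$ says that $a$ is in the left
subtree of $c$ in $S$.

A closed flow gives $\pi=\pi'$. Conversely, $\pi$ and $\pi'$ show that $(A,B)$
is a closed flow for both $[S,\max]$ and $[\min,T]$. By Theorem \ref{thm:main},
it is realized in each network by descents of a single permutation, all with
$R=\emptyset$. Two such descents $ca$ and $c'a'$ cannot satisfy $a<a'<c<c'$,
since each factor would lie to the left of the other. This property determines
the matching: the smallest source $c$ is matched with the largest leak $a<c$,
and so on. The two matchings are therefore equal, and they consist of reversed
pairs.
\end{proof}

The elements of $[S,T]$ are thus counted by the flows common to two forests.
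When $S$ is the minimum, only the final forest $F$ of $T$ remains. Its relations
are given by the right subtrees of $T$, so each leak has to be matched with a
source among its strict descendants in $F$.

In \cite{Flows,CCP}, a flow of $F$ gives each node an integer input at least
$-1$. The outgoing rate of a node is the sum of the inputs in its subtree and
must be nonnegative. The leaks are the nodes with input $-1$, and the flow is
closed when all roots have rate $0$. Together with Theorem \ref{thm:tamari}, the
next statement gives back \eqref{eq:old}.

\begin{Proposition}
\label{prop:forest}
On a forest, the closed flows of \cite{CCP} and those of Definition
\ref{def:flow} are equinumerous for each set of leaks $A$.
\end{Proposition}

\begin{proof}
Fix $A$. For a node $x$, let $f_x(t)$ count the flows of \cite{CCP} on the
subtree of $x$, with the prescribed leaks, by outgoing rate. Let $e_x(z)$ count
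the sets of sources in this subtree that can feed all its leaks, by number of
unused sources. Let $f$ and $e$ be the products of these series over the
children of $x$. Then
\begin{align*}
f_x&=\frac{f}{1-t}, & e_x&=(1+z)\,e && \text{if } x\notin A,\\
f_x&=\frac{f-f(0)}{t}, & e_x&=(1+z)\,\frac{e-e(0)}{z} && \text{if } x\in A.
\end{align*}
By induction, $f_x(t)=e_x(t/(1-t))$. It remains to set $t=0$ at the roots.
\end{proof}

\subsection{Example}

Take the interval-poset of size $4$ with relations $2\tr 1$ and $3\tr 4$. Here
$u=2134$, $v=3421$, and each class has one element. The reversed pairs are
$(1,3)$, $(1,4)$, $(2,3)$, and $(2,4)$. The bijection is as follows.
\[
\begin{array}{c|cccccc}
w & 2134 & 2314 & 2341 & 3214 & 3421 & 3241\\ \hline
A & \emptyset & \{1\} & \{1\} & \{2\} & \{2\} & \{1,2\}\\
B & \emptyset & \{3\} & \{4\} & \{3\} & \{4\} & \{3,4\}
\end{array}
\]
Let us start from the crossing arcs $(1,3)$ and $(2,4)$. We have $\lambda=0$,
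and Proposition \ref{prop:shift} gives $\mu(1)=1$ and $\mu=0$ elsewhere. With
marked letters underlined, the run is
\[
\underline{2},\qquad \underline{2}\,\underline{1},\qquad
3\,2\,\underline{1},\qquad 3\,2\,4\,1.
\]
The same flow is now carried by the nested arcs $(2,3)$ and $(1,4)$.

\section{Leaks}
\label{sec:leaks}

\subsection{The leak polynomial}

Let $\ell_k$ be the number of elements of $I$ that cover exactly $k$ elements of
$I$. For a short congruence, $\sum_k\ell_kq^k$ counts closed flows by number of
leaks. We refine it into
\[
\Phi_I=\sum_{(A,B,\lambda)}\ \prod_{a\in A}x_a\prod_{c\in[n]\setminus B}y_c,
\]
where the sum is over the closed flows of $N(I)$.

\begin{Theorem}
\label{thm:lorentz}
Let $I$ be an interval of a permutree lattice of size $n$, for instance a Tamari
or Cambrian interval. Then $\Phi_I$ is Lorentzian. The sequence
$\ell_k/\binom{n-1}{k}$, for $0\leq k\leq n-1$, is log-concave and has no
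internal zeros.
\end{Theorem}

We use the following results of Br\"and\'en and Huh \cite{BH}.
\begin{itemize}
\item[(L1)] Linear forms with nonnegative coefficients are Lorentzian. Products,
partial derivatives, and nonnegative linear substitutions preserve the property.
The support of a Lorentzian polynomial is M-convex \cite[Section 2]{BH}.
\item[(L2)] If $J$ is M-convex, then $\sum_{\beta\in J}z^\beta/\beta!$ is
Lorentzian \cite[Theorem 3.10]{BH}.
\item[(L3)] Let $\Lambda$ be a homogeneous linear operator on the polynomials of
multidegree at most $\kappa$. If its symbol
$\sum_{\beta\leq\kappa}\binom{\kappa}{\beta}\Lambda(z^\beta)\,
\bar z^{\kappa-\beta}$, where $\bar z$ are new variables, is Lorentzian, then
$\Lambda$ preserves Lorentzian polynomials \cite[Theorem 3.2]{BH}.
\item[(L4)] If $\sum_k c_kx^ky^{d-k}$ is Lorentzian, then $c_k/\binom{d}{k}$ is
log-concave with no internal zeros \cite[Example 2.26]{BH}.
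\end{itemize}
These tools were applied to counts of integer flows in \cite{HMMS}. To use them
here, we first replace the rates $\lambda$ by the visits $\alpha$. This is an
analogue of Stanley's transfer from order polytopes to chain polytopes
\cite{Stanley}.

\subsection{A second description of flows}

Let $\Theta$ be given by \eqref{eq:permutree} and put
$U=[n]\setminus(V^-\cup V^+)$. Let $Q$ be the directed graph on $[n]$ with an
edge $(a,c)$ whenever some arc of $N(I)$ has leak $a$ and source $c$. The
\emph{route} of an inner descent is the increasing list made of its leak, the
letters of $U$ that it visits, and its source.

\begin{Proposition}
\label{prop:routes}
The routes of the uncontracted inner descents are the paths of $Q$ with at least
one edge and with all interior vertices in $U$.
\end{Proposition}

\begin{proof}
Say that an upper set $E$ is \emph{good} for $(a,c)$ if $a$ and $c$ are minimal
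in $E$ and $R=E\cap\op{a}{c}$ satisfies \eqref{eq:permutree}. These are the sets
$\rho(d)\cup\{a,c\}$ of the uncontracted inner descents $d$. The letters visited
by $d$ are the minimal elements of $E$ in $\op{a}{c}$. The same set $E$ is good
for any two consecutive letters of the route, so the route is a path of $Q$.

Conversely, let $a=b_0<\dots<b_r=c$ be such a path. Choose $E_i$ good for
$(b_{i-1},b_i)$, and let $Z$ be the union of the sets $E_i\cap[b_{i-1},b_i]$. We
claim that there is no relation $x\tr z$ with $x\in Z$ and with $z\in[a,c]$
either outside $Z$ or equal to some $b_i$. Take one with $|x-z|$ minimal. If
some $b_j$ is strictly between $x$ and $z$, then \eqref{eq:regular} gives a
shorter one. Otherwise $x$ and $z$ lie in the same $[b_{i-1},b_i]$, which
contradicts the choice of $E_i$.

Let $E$ be the upper set generated by the $b_i$ and by $V^+\cap\op{a}{c}$. All
these generators are in $Z$. By the claim, $E\cap[a,c]\subseteq Z$ and every
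$b_i$ is minimal in $E$. So $E$ is good for $(a,c)$. Its other minimal elements
are in $V^+$, so its route is the given path.
\end{proof}

\begin{Proposition}
\label{prop:second}
The elements of $I$ are in bijection with the triples $(A,B,\alpha)$, where
$A,B\subseteq[n]$ and $\alpha\in\NN^n$ is supported on $U$, such that some
multiset of edges of $Q$ has out-degrees $\alpha(b)+[b\in A]$ and in-degrees
$\alpha(b)+[b\in B]$. The sets $A$ and $B$ are those given by $\varphi$.
\end{Proposition}

\begin{proof}
Send a class with minimum $w$ to the leaks, the sources, and the visits on $U$
of $\D(w)$. The edges of the routes form the required multiset.

A system has no contracted arc if and only if $\lambda=0$ on $V^-$ and
$\lambda=\nu$ on $V^+$. Since $\nu$ depends only on $(A,B)$, the map is
injective by Proposition \ref{prop:straight}.

Given a triple and a multiset of edges, link $\alpha(b)$ incoming edges with
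$\alpha(b)$ outgoing edges at each $b$. This gives $|A|$ paths from $A$ to $B$.
By Proposition \ref{prop:routes}, they are the routes of a system with no
contracted arc. Proposition \ref{prop:straight} gives $w\in X$ with the same
triple and the same $\lambda$ outside $U$. So $\D(w)$ has no contracted arc, and
$w$ is the minimum of its class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}]
The monomials of $\prod_{c}\bigl(t_c+\sum_{(a,c)\in Q}s_a\bigr)^n$ are the
products $\prod_b s_b^{p_b}t_b^{n-r_b}$, where $p$ and $r$ are the out-degrees
and in-degrees of a multiset of edges of $Q$ with all $r_b\leq n$. By (L1) and
(L2), the sum
\[
H=\sum_{(p,r)}\ \prod_b\frac{s_b^{p_b}\,t_b^{n-r_b}}{p_b!\,(n-r_b)!}
\]
over these pairs is Lorentzian. It has degree at most $n^2$ in $s_b$ and at most
$n$ in $t_b$.

Put $K_b=\NN$ for $b\in U$ and $K_b=\{0\}$ otherwise. On polynomials in
$s_b,t_b$ with these degree bounds, define
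\[
\Lambda_b\left(\frac{s_b^{p}\,t_b^{n-r}}{p!\,(n-r)!}\right)
=\sum_{\substack{i,j\in\{0,1\}\\ p-i=r-j\in K_b}}x_b^{i}\,y_b^{1-j}.
\]
This operator lowers the degree by $n-1$. Up to a positive constant, its symbol
is the polynomial of (L2) for the set of exponents
$\beta=(i,\,1-j,\,r,\,n^2-p)$. These are the $\beta\in\NN^4$ of sum $n^2+1$ such
that
\[
\beta_1\leq1,\qquad \beta_2\leq1,\qquad \beta_3\leq n,\qquad
\beta_2+\beta_3-1\in K_b.
\]
These conditions are bounds on sums over a laminar family of sets of
coordinates, so they define an M-convex set \cite{Murota}. The symbol of
$\Lambda=\bigotimes_b\Lambda_b$ is the product of the symbols of the
$\Lambda_b$. Hence $\Lambda(H)$ is Lorentzian by (L1) and (L3).

The multisets of Proposition \ref{prop:second} split into $|A|\leq n$ paths, so
their in-degrees are at most $n$. That proposition therefore gives
$\Lambda(H)=\Phi_I$. Finally, the letter $1$ is never a source. Differentiate in
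$y_1$ and set all $x_a=x$ and all $y_c=y$. The result is
$\sum_k\ell_kx^ky^{n-1-k}$, and (L4) applies.
\end{proof}

\subsection{Other comments}

The inequalities of Theorem \ref{thm:lorentz} are equalities on the Boolean
lattice, which is the permutree lattice with $V^-=V^+=[n]$. One could hope that
they come from real roots. As for descent polynomials of posets
\cite{Stembridge}, this is false, and it already fails for forests.

Take a tree whose root has a single child, which itself has six children. Five
of these carry one leaf each, and the last one carries $k$ leaves. Give each
leak the weight $q$ in the recursion of Proposition \ref{prop:forest}. The
product over the six children is
\[
G(z)=\sum_jG_jz^j=(1+z)^6(1+q+z)^5\sum_{j\geq0}
\left(\binom{k}{j}+q\binom{k}{j+1}\right)z^j,
\]
and the leak polynomial is $L=(1+q)G_0+q(2+q)G_1+q^2G_2$. Put $q=-1+s/k$ and let
$k\to\infty$. Coefficientwise, $k^4G(z/k)$ tends to $-(s+z)^5(\exp(z)-1)/z$. So
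$k^2L$, which has bounded degree in $s$, tends to $-s^3(s^2+15s+60)/6$. This
limit has two nonreal roots. By Hurwitz's theorem, $L$ has nonreal roots for all
large $k$.

For arbitrary congruences, even unimodality fails. Let $X$ be the set of
shuffles of $m\cdots21$ with $(m+1)\cdots(2m)$, where $m\geq 6$. The inner
descents of a shuffle have ends $(m+1-i,\,m+j)$, where the pairs
$(i,j)\in[m]^2$ increase strictly in both coordinates. Each such sequence of
pairs occurs exactly once. Leave uncontracted only the subarcs of
$(1,m+1,\emptyset)$, $(m,2m,\emptyset)$, and $(m-5,m+6,\emptyset)$. A cover
relation with exactly one end in $X$ exchanges two consecutive integers and is
not contracted, so $X$ is a union of classes. The uncontracted pairs are those
with $i=1$, or $j=1$, or $i,j\leq6$. Hence
\[
\sum_k\ell_kq^k=2(m-6)\,q+\sum_k\binom{6}{k}^2q^k .
\]
For $m=101$, the coefficients begin with $1,226,225,400$.

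Theorem \ref{thm:main} covers every congruence, but Theorem \ref{thm:lorentz}
leaves one question open. We do not know whether $\Phi_I$ is always Lorentzian
for the short congruences that have a minimal contracted arc with one letter on
each side.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AJ} P.~Alexandersson and A.~Jal.
Rook matroids and log-concavity of $P$-Eulerian polynomials. arXiv:2410.00127.

\bibitem{vBC} M.~von Bell and C.~Ceballos.
Framing lattices and flow polytopes. Extended abstract, FPSAC 2024.

\bibitem{BW} A.~Bj\"orner and M.~Wachs.
Permutation statistics and linear extensions of posets.
\emph{J. Combin. Theory Ser. A}, 58, 1991.

\bibitem{BH} P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials. \emph{Ann. of Math.}, 192, 2020.

\bibitem{Flows} F.~Chapoton.
Flows on rooted trees and the Menous--Novelli--Thibon idempotents.
\emph{Math. Scand.}, 115, 2014.

\bibitem{CCP} F.~Chapoton, G.~Ch\^atel, and V.~Pons.
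Two bijections on Tamari intervals. FPSAC 2014. arXiv:1311.4382.

\bibitem{CP} G.~Ch\^atel and V.~Pons.
Counting smaller elements in the Tamari and $m$-Tamari lattices.
\emph{J. Combin. Theory Ser. A}, 134, 2015.

\bibitem{Fang} W.~Fang.
Planar triangulations, bridgeless planar maps and Tamari intervals.
\emph{European J. Combin.}, 70, 2018.

\bibitem{FMNT} L.~Foissy, F.~Menous, J.-C.~Novelli, and J.-Y.~Thibon.
Quadri-algebras, preLie algebras, and the Catalan family of Lie idempotents.
arXiv:2005.08888.

\bibitem{FV} J.~Fran\c{c}on and G.~Viennot.
Permutations selon leurs pics, creux, doubles mont\'ees et double descentes,
nombres d'Euler et nombres de Genocchi. \emph{Discrete Math.}, 28, 1979.

\bibitem{HMMS} J.~Huh, J.~Matherne, K.~M\'esz\'aros, and A.~St.~Dizier.
Logarithmic concavity of Schur and related polynomials.
\emph{Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem{LR} S.~Law and N.~Reading.
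The Hopf algebra of diagonal rectangulations.
\emph{J. Combin. Theory Ser. A}, 119, 2012.

\bibitem{Murota} K.~Murota.
\emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{PP} V.~Pilaud and V.~Pons.
Permutrees. \emph{Algebr. Comb.}, 1, 2018.

\bibitem{Pons} V.~Pons.
The Rise-Contact involution on Tamari intervals.
\emph{Electron. J. Combin.}, 26(2), 2019.

\bibitem{HDR} V.~Pons.
Combinatorics of the Permutahedra, Associahedra, and Friends. arXiv:2310.12687.

\bibitem{PRV} L.-F.~Pr\'eville-Ratelle and X.~Viennot.
An extension of Tamari lattices. \emph{Trans. Amer. Math. Soc.}, 369, 2017.

\bibitem{Cong} N.~Reading.
Lattice congruences of the weak order. \emph{Order}, 21, 2004.

\bibitem{Arcs} N.~Reading.
Noncrossing arc diagrams and canonical join representations.
\emph{SIAM J. Discrete Math.}, 29, 2015.

\bibitem{RST} N.~Reading, D.~Speyer, and H.~Thomas.
The fundamental theorem of finite semidistributive lattices.
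\emph{Selecta Math.}, 27, 2021.

\bibitem{Stanley} R.~Stanley.
Two poset polytopes. \emph{Discrete Comput. Geom.}, 1, 1986.

\bibitem{Stembridge} J.~Stembridge.
Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge.
\emph{Trans. Amer. Math. Soc.}, 359, 2007.

\end{thebibliography}

\end{document}
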